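\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\wt}{\widetilde}
\newcommand{\CFL}{\mathcal{CFL}}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Infinite rank in smooth $\wt H$-cobordism]{Topologically trivial homology handles have infinite rank in smooth $\wt H$-cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the kernel of the map from Kawauchi's smooth $\wt H$-cobordism group to the topological one has infinite rank, even modulo the subgroup generated by homology handles with trivial Alexander polynomial. We also prove that this subgroup is not finitely generated. Both results come from correction terms of cyclic branched covers of large order.
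\end{abstract}
\maketitle

\section{Introduction}

A \emph{homology handle} is a closed oriented 3-manifold $M$ with the integer homology of $S^1\times S^2$, together with a generator of $H^1(M;\Z)$. Two homology handles are \emph{$\wt H$-cobordant} if they cobound a compact, connected, oriented, smooth 4-manifold $W$ with a class $\varphi\in H^1(W;\Z)$ that extends the two generators, and whose infinite cyclic cover $\wt W$ has finite-dimensional rational homology. Kawauchi introduced this relation in 1976 and showed that its classes form an abelian group $\Omega$, which receives a homomorphism from the knot concordance group by $0$-surgery~\cite{Kawauchi}. Allowing $W$ to be a topological manifold gives a quotient $\Omega^{\rm top}$, and we write $\Omega_T$ for the kernel of $\Omega\to\Omega^{\rm top}$. Lee proved that $\Omega_T$ contains the subgroup $\Omega_\Delta$ generated by homology handles with Alexander polynomial $1$~\cite{Lee-trivial}. This leaves the question of whether these handles account for the whole difference between the two categories. We show that they are far from doing so.

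\begin{theorem}\label{t:main}
The group $\Omega_T/\Omega_\Delta$ has infinite rank. In particular, so does $\Omega_T$.
\end{theorem}

What we prove is more precise.

\begin{theorem}\label{t:handles}
There are homology handles $M_n$, $n\ge2$, with the following properties.
\begin{enumerate}
\item Each $M_n$ bounds a compact topological $4$-manifold with the integer homology of a circle.
\item The classes $[M_n]\in\Omega$ are linearly independent modulo the subgroup generated by all homology handles whose Alexander polynomial has no rational root.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The infinite cyclic cover of a homology circle has finite-dimensional rational homology~\cite{Milnor}, so $[M_n]\in\Omega_T$ by (1). The subgroup in (2) contains $\Omega_\Delta$.
\end{proof}

That subgroup also contains every homology handle that fibres over the circle, since its Alexander polynomial is monic and does not vanish at $\pm1$.

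There are three steps in the proof of Theorem~\ref{t:handles}. First we describe $M_n$ by a single twisting curve, whose lifts give negative definite surgery presentations of all the associated cyclic branched covers. Then we show that, after a topologically slice knot is tied in this curve, the correction terms of all these covers can be read off from their linking matrices. Finally, we show that a relation in $\Omega$ forces exponentially many of these correction terms to stay bounded as the order of the cover grows. There are too few short lattice vectors for that to happen.

\subsection{Motivation and perspectives}
An $\wt H$-cobordism is much more flexible than a homology cobordism: it may have an indefinite intersection form, and it need not be spin. Thus the usual smooth obstructions do not apply to it. For instance, knot Floer homology detects an infinite-rank subgroup of the concordance group that dies in $\Omega$~\cite{Lee-kernel}. The concordance analogue of Theorem~\ref{t:main} is due to Hedden, Livingston, and Ruberman~\cite{HLR}, but their proof needs the double branched cover to bound a rational homology ball, which an $\wt H$-cobordism does not provide.

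Kang, Park, and Taniguchi~\cite{KPT} have recently studied $\wt H$-cobordism by means of real Seiberg--Witten theory. We claim no priority for the use of gauge theory in this setting, nor for the bare fact that $\Omega_T\neq0$. To our knowledge, however, no element of $\Omega_T$ was known to lie outside $\Omega_\Delta$.

Our starting point is the proof by Golla and Pinz\'on-Caicedo that the Conway knot has infinite concordance order~\cite{GPC}. They lift an unknotting curve to a higher cyclic cover, obtain a negative definite surgery presentation, and bound the correction term from below using the Floer homology of a sublink. We do this in all cyclic covers at once, and we use all sublinks to obtain a matching upper bound. Several other ingredients are borrowed. Tying in Whitehead doubles is the device of~\cite{HLR}. Correction terms of infinitely many covers were used by Cha and Kim~\cite{ChaKim}. Comparing the size of a metaboliser with the number of short characteristic vectors is an idea of Greene and Jabuka~\cite{GJ}.

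The same computation also gives information about the subgroup that we have divided by.

\begin{theorem}\label{t:delta}
The group $\Omega_\Delta$ is not finitely generated.
\end{theorem}

Here the examples come from variants of the Hambleton--Teichner form~\cite{HT}, whose cyclic covers were studied by Friedl, Hambleton, Melvin, and Teichner~\cite{FHMT}. We do not decide whether $\Omega_\Delta$ has infinite rank. Also, our examples are $0$-surgeries on knots in homology spheres rather than in $S^3$. We expect this to be an artefact of the proof.

\begin{conj}
The $0$-surgeries on topologically slice knots in $S^3$ generate a subgroup of infinite rank in $\Omega_T/\Omega_\Delta$.
\end{conj}

\section{Surgery descriptions for the covers}\label{s:surgery}

Let $\Lambda=\Z[t^{\pm1}]$, with involution $\bar t=t^{-1}$, and let $\Lambda_q=\Lambda/(t^q-1)$. Throughout, $q$ is a prime.

Every homology handle $M$ is $0$-surgery on an oriented knot $K$ in an integer homology sphere: perform an integer surgery on a generator of $H_1(M)$ and take the dual knot. We always fix such a knot. Let $A(M)=H_1(\wt M;\Z)$ be the Alexander module. The $q$-fold branched cover $\Sigma_q(K)$ is a rational homology sphere with first homology $A(M)/(t^q-1)$. The $q$-fold cover of $M$ is $0$-surgery on the lift of $K$, and the trace of this surgery identifies its torsion spin$^c$ structures with the spin$^c$ structures on $\Sigma_q(K)$.

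Since $t-1$ acts invertibly on $A(M)$, exactly one spin$^c$ structure $\s_q$ on $\Sigma_q(K)$ is invariant under the deck group. It corresponds to the lift of the torsion spin$^c$ structure on $M$. We identify $H^2(\Sigma_q(K))$ with the group of characters $\chi\colon A(M)/(t^q-1)\to\Q/\Z$, and we abbreviate the Heegaard Floer correction terms as
\[
d_q(M,\chi)=d(\Sigma_q(K),\s_q+\chi).
\]
Reversing the orientation of $M$ changes the sign of these numbers.

Now let $O\subset S^3$ be an unknot, and let $\Gamma\subset S^3\setminus O$ be a framed link with $r$ components, each having linking number $0$ with $O$. The linking numbers and framings of the lifts of $\Gamma$ to the infinite cyclic cover of $S^3\setminus O$ form a Hermitian matrix over $\Lambda$, which we denote by $-Q$. Every Hermitian matrix occurs: start from an unlink, add clasps that travel around $O$, and adjust the framings. We call $\Gamma$ \emph{definite} if $\det Q(1)=1$ and $Q(z)$ is positive definite whenever $|z|=1$.

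Suppose that $\Gamma$ is definite. Surgery on $\Gamma$ turns $O$ into a knot $K_\Gamma$ in an integer homology sphere, and we call its $0$-surgery $M_\Gamma$. The following facts are standard; see~\cite[Sections 7.C and 10.C]{Rolfsen}.
\begin{itemize}
\item The matrix $Q$ presents $A(M_\Gamma)$.
\item The manifold $\Sigma_q(K_\Gamma)$ is surgery on the preimage $\Gamma_q$ of $\Gamma$ in $\Sigma_q(O)=S^3$, which has $rq$ components.
\item The intersection lattice of the trace of this surgery is the negative of the positive definite lattice $L_q=\Lambda_q^r$, in which $a\cdot b$ is the coefficient of $1$ in $aQ\bar b^T\in\Lambda_q$.
\end{itemize}
Spin$^c$ structures on the trace correspond to characteristic vectors $c\in L_q^*$. Two of them have the same restriction $[c]$ to the boundary exactly when they differ by an element of $2L_q$, and $H^2(\Sigma_q(K_\Gamma))=L_q^*/L_q$.

Let $D$ be the positive untwisted Whitehead double of the right-handed trefoil. It has Alexander polynomial $1$, so it is topologically slice~\cite{FQ}. We write $\Gamma(m)$ for the link obtained by tying a local copy of $\#^mD$ in each component of $\Gamma$. This does not change $Q$, and its effect on $\Gamma_q$ is to tie a local copy of $\#^mD$ in each component.

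\begin{proposition}\label{p:curve}
Let $f_n=(n+1)-nt$, with $n\ge1$. There is a definite framed knot $\gamma_n\subset S^3\setminus O$ with $Q=f_n\bar f_n$ such that $M_{\gamma_n(m)}$ bounds a topological homology circle for every $m\ge0$.
\end{proposition}

\begin{proof}
In a ball $B\subset S^3\setminus O$, take $2n+1$ parallel push-offs $h_0,\dots,h_{2n}$ of a $(-1)$-framed unknot. Orient $h_0,\dots,h_n$ in one direction and the other $n$ in the opposite direction. Join $h_0$ to each of the other circles by disjoint bands, compatibly with the orientations. The bands to $h_1,\dots,h_n$ stay in $B$, while each of the remaining ones goes once around $O$ in the positive direction. Let $\gamma_n$ be the resulting knot, with framing $-1$.

A lift of $\gamma_n$ to the infinite cyclic cover is a band sum of $n+1$ circles in a lift $\wt B$ of $B$ and of $n$ oppositely oriented circles in $t\wt B$. It therefore links its two neighbouring translates $n(n+1)$ times, and the other translates zero times. Together with $Q(1)=1$, this gives
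\[
Q=1+n(n+1)(2-t-t^{-1})=f_n\bar f_n,
\]
which is positive on the unit circle.

View $\gamma_n$ in $S^3_0(O)=\partial X$, where $X$ is the boundary connected sum of $S^1\times B^3$ and the disc bundle of Euler number $+1$ over $S^2$. We can take the circles $h_i$ to be the boundaries of fibres of this bundle, over which their $(-1)$-framings extend. The fibres and the bands form a disc with boundary $\gamma_n$. This disc meets the zero-section algebraically $(n+1)-n=1$ times, and the framing that extends over it is $-((n+1)-n)^2=-1$. Adding a locally flat slice disc for $\#^mD$, we obtain a locally flat disc $E\subset X$ with the same properties and with boundary $\gamma_n(m)$.

The exterior $W$ of $E$ has boundary $M_{\gamma_n(m)}$. The homology of $(X,W)$ is $\Z$, concentrated in degree $2$. The map $H_2(X)\to H_2(X,W)$ is intersection with $E$, so it is an isomorphism. Hence $W$ is a homology circle.
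\end{proof}

\section{Heegaard Floer homology}\label{s:HF}

We use coefficients in $\F=\Z/2\Z$, and we place the generator of $HF^-(S^3)$ in degree $0$. For a rational homology sphere $Y$, the correction term $d(Y,\ft)$ is then the largest degree of a non-torsion element of the $\F[U]$-module $HF^-(Y,\ft)$~\cite{OSz-absolutely}. We need the following extension to arbitrary 3-manifolds; for rational homology spheres it is due to Ozsv\'ath and Szab\'o.

\begin{theorem}[Behrens--Golla~\cite{BG}]\label{t:BG}
There is an invariant $\underline d(Y,\ft)\in\Q$ of closed, connected, oriented $3$-manifolds with a torsion spin$^c$ structure, with the following properties.
\begin{itemize}
\item It is additive under connected sum, and it equals $d$ on rational homology spheres.
\item If $(Y,\ft)$ bounds a smooth negative semidefinite spin$^c$ $4$-manifold $(Z,\fu)$, then
\[
c_1(\fu)^2+b_2^-(Z)\le4\underline d(Y,\ft)+2b_1(Y).
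\]
\end{itemize}
\end{theorem}

Let $L\subset S^3$ be an oriented link with $|L|$ components. Its link Floer complex $\CFL(L)$ is a free complex over a polynomial ring with two variables $U_i,V_i$ for each component~\cite{OSz-links,Zemke}. It has two gradings $(\gr_w,\gr_z)$, in which $U_i$ and $V_i$ have degrees $(-2,0)$ and $(0,-2)$. Setting all $V_i=1$ gives $CF^-(S^3)$ graded by $\gr_w$, and symmetrically for $\gr_z$. For the empty link we take $CF^-(S^3)$, with both gradings equal to the usual one.

Let $\delta(L)$ be the largest value of $\frac12(\gr_w+\gr_z)$ on the link Floer homology $\widehat{HFL}(L)$, with $\delta(\varnothing)=0$. Since $\CFL(L)$ is homotopy equivalent to a free complex generated by $\widehat{HFL}(L)$, its homology is supported where $\frac12(\gr_w+\gr_z)\le\delta(L)$.

\begin{theorem}[\cite{OSz-links,Hedden,BL}]\label{t:thick}
The invariant $\delta$ has the following properties.
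\begin{enumerate}
\item Tying a local knot $J$ in a component of $L$ adds $\delta(J)$ to $\delta(L)$.
\item $\delta(D)=-1$.
\item There is a universal constant $C_0$ such that $\delta(L)\le C_0(N+|L|)$ whenever $L$ has a diagram with $N$ crossings.
\end{enumerate}
\end{theorem}

The first item is the K\"unneth formula. The second is contained in Hedden's computation: on $\widehat{HFK}(D)$, the Maslov grading minus the Alexander grading takes the values $-1$ and $-2$. The third follows from the spanning tree model of Baldwin and Levine. For a connected diagram, its generators have gradings of absolute value at most half the number of crossings. Making a diagram connected costs fewer than $2|L|$ crossings, and the normalisations differ by a sign and a shift that is linear in $|L|$.

The last input is the link surgery formula, of which we only need the shape.

\begin{theorem}[Manolescu--Ozsv\'ath~\cite{MO}; see also~\cite{Zemke}]\label{t:MO}
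Let $L\subset S^3$ be a framed link with negative definite trace $X$, and let $\ft$ be a spin$^c$ structure on $Y=\partial X$. The completion of $HF^-(Y,\ft)$ is the homology of a graded complex that is a product of terms, each labelled by a sublink $L'\subset L$. Up to a shift of grading, a term labelled by $L'$ is homotopy equivalent to the part of $\CFL(L')$ in a single Alexander multi-grading. Moreover:
\begin{enumerate}
\item The differential is the sum of the internal differentials and of maps that strictly decrease the label.
\item For each term labelled by $L'$ and each component $L_i\subset L'$, these maps include two non-zero maps $\Phi^{\pm L_i}$ to terms labelled by $L'\setminus L_i$. The map $\Phi^{+L_i}$ preserves $\gr_w$, and $\Phi^{-L_i}$ preserves $\gr_z$.
\item The terms labelled by the empty link correspond to the extensions $\fu$ of $\ft$ over $X$, and their inclusions induce the cobordism maps. In particular, their grading shifts are $\sigma(\fu)=\frac14(c_1(\fu)^2+|L|)$.
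\end{enumerate}
\end{theorem}

We can now compute the correction terms of our covers. What matters is that $m$ does not depend on $q$.

\begin{proposition}\label{p:sharp}
Let $\Gamma$ be a definite link with $r$ components. There is an integer $m$ such that, for every $q$ and every spin$^c$ structure $\ft$,
\[
d(\Sigma_q(K_{\Gamma(m)}),\ft)=\max_{[c]=\ft}\frac{rq-c\cdot c}{4}.
\]
\end{proposition}

\begin{proof}
Draw a diagram of $\Gamma$ on an annulus with axis $O$, say with $N$ crossings, and lift it to a diagram of $\Gamma_q$. Each component of $\Gamma_q$ is involved in at most $2N$ crossings, so a sublink with $k$ components has a diagram with at most $2Nk$ crossings. Choose $m\ge C_0(2N+1)+1$. By Theorem~\ref{t:thick}, every sublink $L'$ of $\Gamma(m)_q$ satisfies
\begin{equation}\label{e:deep}
\delta(L')\le C_0(2N+1)|L'|-m|L'|\le-|L'|.
\end{equation}

Let $\ell$ be the maximum in the statement, which is the largest of the numbers $\sigma(\fu)$. Theorem~\ref{t:BG}, applied to the trace, gives $d\ge\ell$.

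For the other inequality, consider a term labelled by $L'$ in the complex of Theorem~\ref{t:MO}. On it, the total grading equals both $\gr_w+a$ and $\gr_z+b$, for some constants $a$ and $b$. The differential lowers the total grading by one. Thus each map $\Phi^{+L_i}$ leads to a term whose constant $a$ is smaller by one, and after $|L'|$ such steps we find that $a=\sigma(\fu)+|L'|$ for some extension $\fu$ of $\ft$. Using the maps $\Phi^{-L_i}$ instead, we find that $b=\sigma(\fu')+|L'|$ for some extension $\fu'$. By~\eqref{e:deep}, the homology of the term is supported in total gradings at most
\[
\delta(L')+\frac{a+b}2\le\frac{\sigma(\fu)+\sigma(\fu')}2\le\ell.
\]
The complex has a finite filtration by $|L'|$, whose graded pieces are products of terms. So its homology vanishes in gradings above $\ell$, and $d\le\ell$.
\end{proof}

\section{Infinite rank}\label{s:rank}

For each $n\ge2$, we choose $m$ by applying Proposition~\ref{p:sharp} to $\gamma_n$, and we set $M_n=M_{\gamma_n(m)}$. Then $A(M_n)=\Lambda/(f_n\bar f_n)$.

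\begin{proposition}\label{p:count}
There is a constant $\rho<3$ with the following property. Let $f$ be either $f_n$ or $\bar f_n$, and consider the characters $\chi$ of $A(M_n)/(t^q-1)$ that vanish on all multiples of $f$. They all satisfy $d_q(M_n,\chi)\le0$, with equality for $\chi=0$. At most $\rho^q$ of them satisfy $d_q(M_n,\chi)\ge-q/4$.
\end{proposition}

\begin{proof}
Write $L_q=\Lambda_qv$. The characters in question correspond to the classes in $L_q^*/L_q$ that are killed by $g$, where $g$ is $f$ or $\bar f$ according to the convention for the deck action on cohomology. In either case $g$ is invertible in $\Lambda_q\otimes\Q$ and $Q=g\bar g$. These classes are therefore represented by vectors in $\Lambda_qe$, where $e=g^{-1}v$, and the vectors $t^je$ are an orthonormal basis of $\Lambda_qe\cong\Z^q$.

Since $g(1)=1$, we have $w:=\sum_jt^jv=\sum_jt^je$. This vector is characteristic for $\Z^q$, hence for $L_q$, and it is invariant under $t$. Thus $[w]=\s_q$. It follows that every $c$ with $[c]=\s_q+\chi$ is a vector of $\Z^q$ with odd coordinates, so $c\cdot c\ge q=w\cdot w$. By Proposition~\ref{p:sharp}, $d_q(M_n,\chi)\le0$ and $d_q(M_n,0)=0$.

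If $d_q(M_n,\chi)\ge-q/4$, then $\s_q+\chi$ is represented by such a vector with $c\cdot c\le2q$. Put $y=3/4$. The number of these vectors is at most
\[
y^{-2q}\Bigl(\sum_{j\text{ odd}}y^{j^2}\Bigr)^q=\rho^q,\qquad\text{where}\quad\rho=\frac2y\sum_{i\ge0}y^{4i(i+1)}\le\frac83\cdot\frac1{1-y^8}.
\]
Since $y^8<1/9$, we have $\rho<3$.
\end{proof}

We turn to the obstruction. Inverses in $\Omega$ are given by reversing the orientation. The sum is the \emph{circle union}, in which two homology handles are glued after removing neighbourhoods of curves that generate their first homology~\cite{Kawauchi}. Attaching $S^1\times D^2\times[0,1]$ along these neighbourhoods gives a cobordism from the disjoint union to the circle union. Thus a relation $[N_1]+\dots+[N_k]=0$ gives a connected smooth 4-manifold $W$ with boundary $N_1\sqcup\dots\sqcup N_k$, and a class $\varphi$ extending the chosen generators. By Mayer--Vietoris, $H_*(\wt W;\Q)$ is finite-dimensional. We call such a $W$ a \emph{filling}.

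\begin{proposition}\label{p:bounded}
Let $W$ be a filling of $N_1\sqcup\dots\sqcup N_k$. There is a constant $C$ such that, for every prime $q$ and every character $\chi$ of $H_1(\wt W;\Z)/(t^q-1)$,
\[
\Bigl|\sum_{i=1}^kd_q(N_i,\chi_i)\Bigr|\le C,
\]
where $\chi_i$ is the pull-back of $\chi$ to $A(N_i)/(t^q-1)$.
\end{proposition}

\begin{proof}
Let $V\subset W$ be a regular fibre of a map $W\to S^1$ representing $\varphi$. The surface $F_i=V\cap N_i$ generates $H_2(N_i)$. Choose closed connected oriented surfaces $S_1,\dots,S_p$ in the interior of $V$ that span $H_2(V;\Q)$, and push them to different levels of a product neighbourhood of $V$. They become disjoint surfaces with trivial normal bundles. Fix a lift of this neighbourhood to $\wt W$, and hence to the $q$-fold cover $W_q$.

Let $K_i$ be the knot chosen for $N_i$. Attaching a 2-handle to $W_q$ along the preimage of the meridian of each $K_i$ gives a manifold $Z_q$ with boundary $\bigsqcup_i\Sigma_q(K_i)$. Let $I\subset H_2(Z_q;\Q)$ be the span of the surfaces $S_j$. It is isotropic, and we claim that $I^\perp=I$.

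To prove the claim, we use rational coefficients. Let $x\in I^\perp$. The product $x\cdot F_i$ is, up to sign, the multiplicity of the $i$th new handle in $x$. Since $[F_i]\in I$, the class $x$ comes from a class $x'\in H_2(W_q)$. Consider the exact sequence
\[
H_2(\wt W)\longrightarrow H_2(W_q)\overset{\partial}{\longrightarrow}H_1(\wt W)\xrightarrow{\,t^q-1\,}H_1(\wt W),
\]
in which $\partial x'$ is the image of $x'\cap V\in H_1(V)$. The class $x'\cap V$ pairs trivially with $H_2(V)$, so by duality it comes from $H_1(\partial V)$. Hence $\partial x'$ lies in the image of $H_1(\partial\wt W)$. As $q$ is prime, $t^q-1$ is invertible on the finite-dimensional space $H_1(\partial\wt W)$, and therefore on its image. So $\partial x'=0$, and $x'$ comes from $H_2(\wt W)$. Now $H_2(\wt W)$ is finite-dimensional, so it is carried by a compact subset and by all of its translates. Every class is then represented on each side of $V$, and Mayer--Vietoris shows that it comes from $H_2(V)$. Thus $x\in I$, as claimed.

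Next we choose a spin$^c$ structure. Let $I_0$ be the smallest direct summand of $H_2(W;\Z)/\text{torsion}$ containing the image of $H_2(V;\Z)$. The intersection form vanishes on $I_0$, so the first Chern class of any spin$^c$ structure on $W$ is even on $I_0$. Since $I_0$ is a summand, we can change the spin$^c$ structure so that its Chern class vanishes on $I_0$. It is then torsion on each $N_i$. Lift it to $W_q$. Extend $\chi$ from the subgroup $H_1(\wt W;\Z)/(t^q-1)$ to all of $H_1(W_q;\Z)$, and add its Bockstein, which is a torsion class in $H^2(W_q;\Z)$. Finally, extend over the 2-handles. We obtain a spin$^c$ structure $\fu$ on $Z_q$ that restricts to $\s_q+\chi_i$ on $\Sigma_q(K_i)$, and whose Chern class vanishes on each $S_j$.

Remove from $Z_q$ tubular neighbourhoods of the surfaces $S_j$, and then neighbourhoods of arcs joining the boundary components. The result $Z_q'$ has boundary
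\[
\Sigma_q(K_1)\#\cdots\#\Sigma_q(K_k)\#Y_0,\qquad Y_0=(S_1\times S^1)\#\cdots\#(S_p\times S^1).
\]
On $S_j\times S^1$, the structure $\fu$ is the restriction of the spin$^c$ structure on $S_j\times D^2$ with trivial Chern class. So its restriction $\ft_0$ to $Y_0$ is torsion, and $(Y_0,\ft_0)$ depends neither on $q$ nor on $\chi$. The image of $H_2(Z'_q;\Q)$ in $H_2(Z_q;\Q)$ lies in $I^\perp=I$. Hence the intersection form of $Z'_q$ vanishes, and so does the square of the Chern class of $\fu|_{Z_q'}$. Applying Theorem~\ref{t:BG} to $Z_q'$ with each of its orientations gives
\[
0\le\pm4\sum_id_q(N_i,\chi_i)+4\underline d(\pm Y_0,\ft_0)+2b_1(Y_0),
\]
which is the required bound.
\end{proof}

It remains to show that enough characters extend over a filling.

\begin{proof}[Proof of Theorem~\ref{t:handles}]
Part (1) is Proposition~\ref{p:curve}. Suppose that (2) fails, and let $M_n$ appear with non-zero coefficient in a relation. We may assume that this coefficient is positive. We obtain a filling $W$ of $N_1\sqcup\dots\sqcup N_k$, where $N_1,\dots,N_a$ are copies of $M_n$, with $a\ge1$, and where the Alexander polynomials of the other components vanish neither at $\frac n{n+1}$ nor at $\frac{n+1}n$.

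By Milnor duality~\cite{Milnor}, the pair $(\wt W,\partial\wt W)$ satisfies three-dimensional Poincar\'e duality over $\Q$. In particular, the kernel of
\[
H_1(\partial\wt W;\Q)\longrightarrow H_1(\wt W;\Q)
\]
is isotropic for a non-degenerate $t$-invariant form. This form pairs the eigenspaces of $t$ for $\frac n{n+1}$ and $\frac{n+1}n$ perfectly. Both are non-zero, so they cannot both lie in the kernel. Let $\theta$ be one of these two eigenvalues whose eigenspace does not, and let $f\in\{f_n,\bar f_n\}$ vanish at $\theta$. Put
\[
R=\Lambda/(f)=\Z\Bigl[\frac1{n(n+1)}\Bigr],\qquad R_q=R/(t^q-1)\cong\Z/\bigl((n+1)^q-n^q\bigr).
\]

Project $H_1(\wt W;\Q)$ to its generalised $\theta$-eigenspace. Let $A'$ be the image of $H_1(\wt W;\Z)$, and let $B'\subset A'$ be the image of $\bigoplus_iA(N_i)$. The modules $A(N_i)$ with $i>a$ map to zero. The module $B'$ is non-zero, finitely generated, torsion-free over $\Z$, and killed by $f$. It is therefore free over the principal ideal domain $R$, and we can choose a non-zero homomorphism $\psi\colon B'\to R$.

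There is an exact sequence
\[
\ker\bigl(t^q-1\colon A'/B'\to A'/B'\bigr)\longrightarrow B'/(t^q-1)\longrightarrow A'/(t^q-1).
\]
Since $\theta^q\neq1$, the first group lies in the $\Z$-torsion submodule of $A'/B'$. As $\Lambda$ is Noetherian, this submodule is killed by a positive integer, which does not depend on $q$. Multiply $\psi$ by that integer. Then, for every $q$ and every character $\omega$ of $R_q$, the character $\omega\circ\psi$ of $B'/(t^q-1)$ is pulled back from $A'/(t^q-1)$. It thus comes from a character of $H_1(\wt W;\Z)/(t^q-1)$.

Let $\psi_i\colon A(N_i)\to R$ be the map induced by $\psi$. Apply Proposition~\ref{p:bounded} to the character just found and to the trivial character, and subtract. The terms with $i>a$ cancel, and $d_q(M_n,0)=0$, so
\[
\sum_{i=1}^ad_q(M_n,\omega\circ\psi_i)\ge-2C.
\]
Each $\omega\circ\psi_i$ vanishes on multiples of $f$, so no term is positive by Proposition~\ref{p:count}. After reordering we have $\psi_1\neq0$, and
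\[
d_q(M_n,\omega\circ\psi_1)\ge-2C\qquad\text{for all }q\text{ and }\omega.
\]

The image of $\psi_1$ is a non-zero ideal of $R$, so it has some finite index $b$. As $\omega$ varies, we therefore obtain at least $|R_q|/b$ different characters $\omega\circ\psi_1$. For all primes $q\ge8C$, Proposition~\ref{p:count} now gives
\[
(n+1)^q-n^q\le b\rho^q.
\]
This is false for large $q$, because $\rho<3\le n+1$.
\end{proof}

\begin{remark}
The Whitehead doubles cannot be omitted: the proof of Proposition~\ref{p:curve} shows that $M_{\gamma_n}$ bounds a smooth homology circle.
\end{remark}

\section{Homology handles with trivial Alexander polynomial}

When the Alexander polynomial is trivial there are no non-zero characters, but Proposition~\ref{p:bounded} still constrains the growth rate of $d_q(M,0)$. We prove Theorem~\ref{t:delta} by realising growth rates with arbitrarily large denominators.

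\begin{proof}[Proof of Theorem~\ref{t:delta}]
Fix $k\ge1$ and put $x=\sum_{i=1}^k(t^i+t^{-i})$. Consider the free $\Lambda$-module with orthogonal basis $e_1,\dots,e_4$, each of Hermitian norm $\frac12$, and the vectors
\[
v_1=e_1+(1+x)e_3+xe_4,\qquad v_2=e_2+xe_3+(1+x)e_4,\qquad v_3=2e_3,\qquad v_4=2e_4.
\]
Their Gram matrix is
\[
Q=\begin{pmatrix}1+x+x^2&x+x^2&1+x&x\\x+x^2&1+x+x^2&x&1+x\\1+x&x&2&0\\x&1+x&0&2\end{pmatrix}.
\]
It has determinant $1$ and is positive definite on the unit circle. For $k=1$ it is the form of~\cite{HT}. Realise $Q$ by a definite link $\Gamma$, choose $m$ as in Proposition~\ref{p:sharp}, and set $P_k=M_{\Gamma(m)}$. Its Alexander polynomial is $\det Q=1$.

Let $q>2k$. The lattice $L_q$ is unimodular and contains the vectors $2t^je_i$, which have norm $2$. Hence every characteristic vector has the form $c=2\sum_is_ie_i$, with $s_i\in\Lambda_q$. We regard elements of $\Lambda_q$ as functions on $\Z/q\Z$, so that $c\cdot c=2\sum_{i,j}s_i(j)^2$. The vectors $t^jv_1$ and $t^jv_2$ have odd norm $2k+1$. Setting $u=s_3+s_4$, we see that $c$ is characteristic exactly when
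\[
s_1(j)+s_3(j)\equiv s_2(j)+s_4(j)\equiv1+(xu)(j)\pmod 2\qquad\text{for all }j.
\]

Fix $u$ modulo $2$. We can then minimise $\sum_is_i(j)^2$ separately for each $j$. The minimum is $0$ if $u(j)$ is even and $(xu)(j)$ is odd, and it is $2$ otherwise. If $\nu(u)$ is the number of indices of the first kind, the least value of $c\cdot c$ is $4q-4\nu(u)$. Proposition~\ref{p:sharp} gives
\[
d_q(P_k,0)=\max_u\nu(u).
\]
If $u$ is odd at exactly $h$ indices, then $\nu(u)\le\min(q-h,2kh)$. If these indices are at mutual distance at least $2k+1$, then $\nu(u)=2kh$. Therefore
\[
2k\Bigl\lfloor\frac q{2k+1}\Bigr\rfloor\le d_q(P_k,0)\le\frac{2kq}{2k+1}.
\]

Now suppose that $\sum_ka_k[P_k]=0$ in $\Omega$. By Proposition~\ref{p:bounded}, the sums $\sum_ka_kd_q(P_k,0)$ are bounded. Dividing by $q$ and letting $q\to\infty$, we get $\sum_ka_k\frac{2k}{2k+1}=0$. So $[P_k]\mapsto\frac{2k}{2k+1}$ defines a homomorphism from a subgroup of $\Omega_\Delta$ to $\Q$. Its image has unbounded denominators, so it is not finitely generated. Since $\Omega_\Delta$ is abelian, it is not finitely generated either.
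\end{proof}

\end{document}
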